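\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{A criterion for norm resolvent convergence\\ of singularly scaled Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary locally integrable function $V:\R\to\R$, we find a necessary and sufficient condition for the norm resolvent convergence, as $\eps\to0$, of the operators
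\[
 S_\eps=-\frac{d^2}{dx^2}+\frac1{\eps^2}V\Bigl(\frac x\eps\Bigr).
\]
The condition involves only solutions of the equation $u''=Vu$, and the limit always acts on the half-axes as $p_\pm(-d^2/dx^2+c_\pm x^{-2})$. Golovaty and Hryniv proved convergence for compactly supported $V$, and later for $V$ in the Faddeev--Marchenko class. We make the criterion explicit when the functions $x\int_x^\infty V(\pm t)\,dt$ have finite limits at $+\infty$. We then show that these limits must exist if $S_\eps$ converges and $V\ge-C(1+x^2)^{-1}$ up to a Faddeev--Marchenko term. The new limit operators include Dirichlet--Neumann sums and coupled Bessel operators, and convergence can already fail for $V=O(x^{-2}/\log|x|)$.
\end{abstract}

\section{Introduction}

Let $V$ be a real-valued locally integrable function on the line, and for $\eps>0$ put
\begin{equation}\label{Seps}
 S_\eps=-\frac{d^2}{dx^2}+V_\eps(x),\qquad V_\eps(x)=\frac1{\eps^2}V\Bigl(\frac x\eps\Bigr).
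\end{equation}
Neither decay nor semiboundedness of $V$ is assumed. If an infinite endpoint is in the limit circle case, we fix a separated boundary condition there for $S_1$. In all cases $S_\eps=\eps^{-2}U_\eps S_1U_\eps^{-1}$, where $(U_\eps f)(x)=\eps^{-1/2}f(x/\eps)$. We ask for which $V$ the family $S_\eps$ has a self-adjoint norm resolvent limit as $\eps\to0$.

The question originates in the theory of point interactions. For a rapidly decaying $V$ with mean $0$ and first moment $-1$, the potentials $V_\eps$ tend to $\delta'$, so a limit of $S_\eps$ is a candidate for the Hamiltonian with a $\delta'$-potential. \v{S}eba~\cite{Seba} asserted that this limit is always the direct sum $S_-\oplus S_+$ of the free Dirichlet operators on the half-axes. Exceptions were found in a solvable model by Christiansen et al.~\cite{Chr} and through eigenvalue asymptotics by Golovaty and Man'ko~\cite{GM}. For exponentially decaying potentials of non-zero mean, they were identified in work on thin waveguides~\cite{ACF,CE}.

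Golovaty and Hryniv~\cite{GH1} proved that $S_\eps$ converges for every integrable $V$ of compact support. The limit is $S_-\oplus S_+$ unless the zero-energy equation
\begin{equation}\label{zero}
 -u''+Vu=0
\end{equation}
has a non-trivial bounded solution $u$. In that resonant case the limit is the free operator $S(\theta)$ with the interface conditions
\begin{equation}\label{theta}
 y(0+)=\theta y(0-),\qquad \theta y'(0+)=y'(0-),
\end{equation}
where $\theta=u(+\infty)/u(-\infty)$. In~\cite{GH2} they extended this theorem to the Faddeev--Marchenko class, defined by $\int_\R(1+|x|)|V(x)|\,dx<\infty$. They also remarked that it seemingly cannot be extended further, since for $V=(1+x^2)^{-1}$ the strong resolvent limit retains the potential $x^{-2}$. Later papers add $\delta$-like or Coulomb-like terms~\cite{G1,G2} or study the negative eigenvalues~\cite{GH3}. To our knowledge, \cite{GH2} is still the most general convergence theorem for the family~\eqref{Seps}, and no necessary condition has been given.

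In this paper we answer the question for all $V$. Theorem~\ref{main} says that $S_\eps$ converges if and only if two conditions hold. First, on long intervals far from the origin, the Cauchy function of~\eqref{zero} must be close in mean square to that of an Euler expression
\begin{equation}\label{euler}
 \ell_0y=p_\pm\bigl(-y''+c_\pm x^{-2}y\bigr),\qquad \pm x>0,
\end{equation}
with some $p_\pm\in\R\setminus\{0\}$ and $c_\pm\in\R$. Second, the plane of rescaled solutions $u(\cdot/\eps)$ must converge in $L_2(-1,1)$. The limit operator is generated by $\ell_0$, and the limit plane supplies its interface conditions. The factors $p_\pm$ can differ from $1$, even for smooth $V$.

The criterion becomes explicit if there exist finite limits
\begin{equation}\label{tail}
 c_\pm=\lim_{x\to+\infty}x\int_x^\infty V(\pm t)\,dt,
\end{equation}
where the integrals may converge conditionally. Theorem~\ref{explicit} then decides convergence and identifies the limit in every case. Theorem~\ref{tauber} shows that \eqref{tail} is in turn necessary under a one-sided bound on $V$. For instance, if $V\ge0$, then $S_\eps$ converges exactly when \eqref{tail} holds. If $c_\pm=0$, the dichotomy of~\cite{GH1,GH2} persists with one change: in the resonant case a limit exists if and only if $u(x)/u(-x)$ tends to some $\theta\in\R\cup\{\infty\}$, where $u$ is the resonant solution. We do not study rates of convergence, and we do not determine whether values of $p_\pm$ outside $(0,1]$ occur.

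Some related work should be mentioned. Necessary and sufficient conditions for power-like asymptotics of Weyl functions were obtained by Kasahara~\cite{Kas}, Bennewitz~\cite{Ben}, and Eckhardt, Kostenko and Teschl~\cite{EKT}. We follow them in rescaling the equation and using the scale invariance of the limit. Probabilistic counterparts, with skew Bessel processes as limits, go back to Stone~\cite{Sto} and Watanabe~\cite{Wat}. Those results concern Weyl functions or laws of diffusions, whereas convergence in the operator norm also requires uniformity at infinity and excludes concentration at the origin. The link between~\eqref{tail} and regularly varying solutions is known from the work of Howard and Mari\'c; see~\cite{Mar,KM}. Homogeneous Bessel operators on the half-line are studied in~\cite{BDG}.

Sections~\ref{s:suf} and~\ref{s:nec} contain the two halves of the criterion. Section~\ref{s:tail} applies it to potentials satisfying~\eqref{tail}, Section~\ref{s:taub} deals with the necessity of~\eqref{tail}, and Section~\ref{s:ex} gives examples.

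\emph{Notation.} We write $\|\cdot\|_E$ for the norm in $L_2(E)$, omit $E$ when $E=\R$, and denote the indicator of $E$ by $\one_E$. Further, $W\{u,v\}=uv'-u'v$, and $x_\pm^\rho$ equals $|x|^\rho$ for $\pm x>0$ and zero otherwise. A plane is a two-dimensional linear space. The letter $C$ stands for various constants independent of $\eps$. Standard facts on Sturm--Liouville operators are used as in~\cite{Wei}.

\section{Sufficient Conditions}\label{s:suf}

Put $\ell_\eps y=-y''+V_\eps y$, and let $\N_\eps$ be the plane of solutions of $\ell_\eps u=0$. It consists of the functions $u(\cdot/\eps)$ with $u$ solving~\eqref{zero}. The \emph{Cauchy function} $K_\eps(x,t)$ is defined by $K_\eps(\cdot,t)\in\N_\eps$, $K_\eps(t,t)=0$ and $\partial_xK_\eps(x,t)|_{x=t}=1$. Thus $K_\eps(x,t)=\eps K_1(x/\eps,t/\eps)$ and
\begin{equation}\label{wedge}
 u(t)v(x)-v(t)u(x)=W\{u,v\}K_\eps(x,t),\qquad u,v\in\N_\eps .
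\end{equation}
The general solution of $\ell_\eps y=f$ is
\begin{equation}\label{voc}
 y(x)=u(x)-\int_a^xK_\eps(x,t)f(t)\,dt,\qquad u\in\N_\eps .
\end{equation}
For the expression~\eqref{euler}, the Cauchy function on the half-axis $\R_\pm$ is
\[
 K_0(x,t)=\pm\frac{\sqrt{xt}}{p_\pm\nu_\pm}\sinh\Bigl(\nu_\pm\log\frac xt\Bigr),\qquad \nu_\pm=\sqrt{c_\pm+\tfrac14},
\]
understood as a limit if $\nu_\pm=0$. On each half-axis it satisfies~\eqref{voc}, and also~\eqref{wedge} with $p_\pm W$ in place of $W$. Our two conditions are the following.
\begin{itemize}
\item[(A)] There are $p_\pm\in\R\setminus\{0\}$ and $c_\pm\in\R$ such that, for every $r>0$,
\[
 \sup_I\|K_\eps-K_0\|_{I\times I}\to0\qquad(\eps\to0),
\]
where $I$ runs over the intervals of unit length with $\dist(I,0)\ge r$.
\item[(B)] The orthogonal projectors in $L_2(-1,1)$ onto the planes $\N_\eps$ converge in norm as $\eps\to0$.
\end{itemize}
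By scaling, the unit length in (A) can be replaced by any fixed length, and the interval in (B) by any $(-\delta,\delta)$.

\begin{lem}\label{local}
Assume {\rm(A)} and fix $r,d>0$. There are $C>0$ and a function $\eta(\eps)\to0$ such that the following holds for all small $\eps$ and every interval $I=(a,b)$ of length $d$ with $\dist(I,0)\ge r$.
\begin{itemize}
\item[\rm(i)] The orthogonal projectors $P_\eps$ and $P_0$ in $L_2(I)$ onto the solutions of $\ell_\eps u=0$ and $\ell_0u=0$ satisfy $\|P_\eps-P_0\|\le\eta(\eps)$.
\item[\rm(ii)] If $\ell_\eps y=f\in L_2(I)$, then there is $\tilde y$ such that $\ell_0\tilde y=f$ on $I$ and $\|y-\tilde y\|_I\le\eta(\eps)(\|y\|_I+\|f\|_I)$.
\item[\rm(iii)] For each $u\in\N_\eps$ there is a function $\hat u$, locally absolutely continuous together with $\hat u'$, that equals $u$ on one prescribed side of $I$, vanishes on the other, and satisfies $\|\hat u\|_I+\|\ell_\eps\hat u\|_I\le C\|u\|_I$.
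\end{itemize}
\end{lem}

\begin{proof}
For $\eps\ge0$, let $\mathbf K_\eps$ be the integral operator in $L_2(I)$ with kernel $K_\eps$. Applying~\eqref{wedge} to a real orthonormal pair of solutions, we get
\[
 \mathbf K_\eps\mathbf K_\eps^*=s_\eps^2P_\eps,\qquad 2s_\eps^2=\|K_\eps\|^2_{I\times I}.
\]
The number $s_0$ is bounded and bounded away from zero uniformly in $I$. Hence (A) implies (i).

For (ii), write $y$ as in~\eqref{voc}, note that $\|u\|_I\le\|y\|_I+C\|f\|_I$, and take $\tilde y=P_0u-\int_a^xK_0(x,t)f(t)\,dt$.

For (iii), put $h=s_\eps^{-2}\mathbf K_\eps^*u$ on $I$ and $h=0$ elsewhere. Then $\|h\|\le C\|u\|_I$. The equality $\int_IK_\eps(x,t)h(t)\,dt=u(x)$ holds on $I$, and hence on $\R$, because both sides belong to $\N_\eps$. Therefore $\hat u=u-\int_a^xK_\eps(x,t)h(t)\,dt$ equals $u$ for $x<a$, vanishes for $x>b$, and satisfies $\ell_\eps\hat u=h$. The function $u-\hat u$ serves for the opposite choice of sides.
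\end{proof}

We shall also use the elementary estimate
\begin{equation}\label{interior}
 \|w\|_{W_2^2(I)}\le C\bigl(\|w\|_I+\|\ell_0w\|_I\bigr),
\end{equation}
which holds uniformly over the same intervals.

Next we describe the limit operators. Let $\M$ be the four-dimensional space of solutions of $\ell_0w=0$ on $\R\setminus\{0\}$. It carries the non-degenerate skew-symmetric form
\[
 \Omega(w,\tilde w)=p_+W\{w,\tilde w\}\big|_{x>0}-p_-W\{w,\tilde w\}\big|_{x<0}.
\]
Put $\M_2=\M\cap L_{2,\loc}(\R)$. We call a plane $\Lambda\subset\M_2$ \emph{admissible} if it has a real basis and $\Omega$ vanishes on it. Fix a real $\chi\in C_0^\infty(\R)$ equal to $1$ near the origin, and let $S_\Lambda$ be the closure of $\ell_0$ defined on
\[
 \mathcal D_\Lambda=C_0^\infty(\R\setminus\{0\})+\chi\Lambda .
\]

The operator $S_\Lambda$ is self-adjoint. Indeed, the closure $T$ of $\ell_0$ on $C_0^\infty(\R\setminus\{0\})$ has deficiency indices $(n,n)$, where $n$ is the number of signs for which $c_\pm<3/4$, and $\dim\M_2=2+n$. Green's formula gives
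\[
 (\ell_0(\chi w),\chi\tilde w)-(\chi w,\ell_0(\chi\tilde w))=-\Omega(w,\overline{\tilde w}),\qquad w,\tilde w\in\M_2 .
\]
So $S_\Lambda$ is symmetric. Moreover, $\chi w\in\dom T$ is possible only for $w$ in the $\Omega$-orthogonal complement of $\M_2$, which has dimension $2-n$. Thus $S_\Lambda$ extends $T$ by at least $n$ dimensions and is self-adjoint. Its domain consists of those $y\in\dom T^*$ for which
\[
 p_+W\{y,w\}(0+)=p_-W\{y,w\}(0-)\qquad\text{for all }w\in\Lambda .
\]
Since $\Lambda$ is its own $\Omega$-orthogonal complement, it is determined by the operator:
\begin{equation}\label{recover}
 \Lambda=\{w\in\M_2:\ \chi w\in\dom S_\Lambda\}.
\end{equation}

\begin{lem}\label{strong}
Assume {\rm(A)}, and let $\eps\to0$ along a sequence for which the projectors in {\rm(B)} converge. Then the limit plane is the restriction to $(-1,1)$ of an admissible plane $\Lambda$. If $u_\eps\in\N_\eps$ converge to $w\in\Lambda$ in $L_2(-1,1)$, then they do so in $L_{2,\loc}(\R)$. Moreover, $S_\eps\to S_\Lambda$ in the strong resolvent sense along the sequence.
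\end{lem}

\begin{proof}
Let $u_\eps\in\N_\eps$ converge to $w$ in $L_2(-1,1)$, and let $I=(a,b)$ with $0<a<1<b$. By Lemma~\ref{local}(i), $\|u_\eps-P_0u_\eps\|_I\le\eta(\eps)\|u_\eps\|_I$. The norms $\|\cdot\|_I$ and $\|\cdot\|_{(a,1)}$ are equivalent on the range of $P_0$. Hence $u_\eps$ is bounded in $L_2(I)$ and converges there to a solution of $\ell_0w=0$. The same applies to $-I$. So $w$ extends to an element of $\M_2$, and $u_\eps\to w$ in $L_{2,\loc}(\R)$.

Let $\tilde u_\eps\to\tilde w$ be another such family. Passing to the limit in~\eqref{wedge} on each half-axis, we see that $W\{u_\eps,\tilde u_\eps\}$ tends to both terms in the definition of $\Omega(w,\tilde w)$. Thus $\Omega(w,\tilde w)=0$, and $\Lambda$ is admissible.

Now take $y\in\mathcal D_\Lambda$ supported in $(-b,b)$. It coincides near the origin with some $w\in\Lambda$, and $g=\ell_0y$ vanishes near the origin. With $u_\eps\to w$ as above, put
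\[
 y_\eps(x)=u_\eps(x)-\int_0^xK_\eps(x,t)g(t)\,dt .
\]
Then $\ell_\eps y_\eps=g$, and $y_\eps\to y$ in $L_{2,\loc}(\R)$ by (A). On each of the half-lines $\pm x>b$, the function $y_\eps$ coincides with an element of $\N_\eps$ whose norm over $\pm(b,b+1)$ tends to zero. We cut it off there by Lemma~\ref{local}(iii). This gives compactly supported $\hat y_\eps\in\dom S_\eps$ with $\hat y_\eps\to y$ and $S_\eps\hat y_\eps\to S_\Lambda y$. Since $\mathcal D_\Lambda$ is a core, strong resolvent convergence follows.
\end{proof}

The next lemma is an inequality of Poincar\'e type. It controls the neighbourhood of the origin without any assumption on the size or sign of $V$.

\begin{lem}\label{poincare}
Assume {\rm(A)} and {\rm(B)}. There is $C>0$ such that, for every $\delta>0$, all sufficiently small $\eps$ (depending on $\delta$) and all $y\in\dom S_\eps$,
\[
 \inf_{u\in\N_\eps}\|y-u\|_{(-\delta,\delta)}\le C\delta^2\|\ell_\eps y\|_{(-\delta,\delta)} .
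\]
\end{lem}

\begin{proof}
By scaling, it suffices to treat $\eps=1$ and $\delta=L$ large. Put $\Gamma_L=\{L/2<|x|<L\}$. No non-zero element of $\Lambda$ vanishes on $\Gamma_1$. Hence (A) and (B) provide $L_0$ and $C_0$ such that, for $L\ge L_0$,
\begin{gather}
 \|u\|_{(-L,L)}\le C_0\|u\|_{\Gamma_L},\qquad u\in\N_1,\label{F1}\\
 \|K_1\|_{I\times I}\le C_0L^2,\qquad I=\pm(L/8,L).\label{F2}
\end{gather}
For a compactly supported $g\in L_2(\R)$ orthogonal to $\N_1$, put
\[
 Jg(x)=-\int_{-\infty}^xK_1(x,t)g(t)\,dt=\int_x^\infty K_1(x,t)g(t)\,dt .
\]
Then $\ell_1Jg=g$, and $Jg$ vanishes outside the convex hull of the support of $g$. If $g$ is supported in $[-L,L]$, then $(y,g)=(\ell_1y,Jg)$. By duality, it is therefore enough to prove that $\|Jg\|\le CL^2$ for such $g$ with $\|g\|=1$.

Let $L\ge2L_0$ and $L_j=2^{-j}L$ for $0\le j\le m$, where $2L_0\le L_m<4L_0$. By~\eqref{F1} and the Riesz theorem, there are $h_j$ supported in $\overline{\Gamma_{L_j}}$ such that $\|h_j\|\le C_0$ and
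\[
 g_j=\one_{(-L_j,L_j)}\,g-h_j
\]
is orthogonal to $\N_1$. We take $h_0=0$, so that $g_0=g$. The difference $d_j=g_j-g_{j+1}$ is orthogonal to $\N_1$, is supported in $L_j/4\le|x|\le L_j$, and has norm at most $1+2C_0$.

By~\eqref{F2} and the two formulas for $J$, the norm of $Jd_j$ over $L_j/8<|x|<L_j$ is at most $CL_j^2$. On $(-L_j/4,L_j/4)$ the function $Jd_j$ coincides with an element of $\N_1$, so \eqref{F1} gives the same bound there. Thus $\|Jd_j\|\le CL_j^2$. Finally, $\|Jg_m\|\le C$, because $g_m$ has bounded norm and is supported in $[-4L_0,4L_0]$. Summing the terms of $Jg=\sum_{j<m}Jd_j+Jg_m$ gives the claim.
\end{proof}

\begin{thm}\label{suff}
Under conditions {\rm(A)} and {\rm(B)}, the operators $S_\eps$ converge to $S_\Lambda$ in the norm resolvent sense, where $\Lambda$ is the limit plane.
\end{thm}

\begin{proof}
Put $R_\eps=(S_\eps-i)^{-1}$ and $R_0=(S_\Lambda-i)^{-1}$. We first show that
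\begin{equation}\label{near}
 \|\one_{(-2,2)}(R_\eps-R_0)\|\to0 .
\end{equation}
Let $\eps_j\to0$, $\|f_j\|\le1$ and $y_j=R_{\eps_j}f_j$, and fix $\delta\in(0,1)$. The sequence $y_j$ is precompact in $L_2$ over $\delta<|x|<2$, by Lemma~\ref{local}(ii) and~\eqref{interior}. On $(-\delta,\delta)$, Lemma~\ref{poincare} places $y_j$, for large $j$, within $C\delta^2$ of a bounded sequence $u_j\in\N_{\eps_j}$. That sequence is precompact by (B). As $\delta$ is arbitrary, $y_j$ is precompact in $L_2(-2,2)$.

The sequence $R_0f_j$ is precompact there as well, since by Lemma~\ref{strong} we may choose $\eps_j$ with $\|(R_{\eps_j}-R_0)f_j\|\to0$. If $f_j\to f$ weakly, then for any $\eps_j\to0$ both $R_{\eps_j}f_j$ and $R_0f_j$ tend weakly to $R_0f$, because $R_\eps^*\to R_0^*$ strongly. Their difference therefore tends to zero in $L_2(-2,2)$. This proves~\eqref{near}.

Now let $\|f\|=\|g\|=1$, $y=R_\eps f$ and $w=R_0^*g$. For $v\in\dom S_\Lambda$ put
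\[
 \Phi(v)=\bigl((R_0-R_\eps)f,(S_\Lambda+i)v\bigr)=(S_\eps y,v)-(y,S_\Lambda v).
\]
We must show that $\Phi(w)\to0$ uniformly in $f$ and $g$. Take a partition of unity $\varphi_k=\varphi(\cdot-k)$, $k\in\mathbb Z$, with $\varphi\in C_0^\infty(-1,1)$. Put $I_k=(k-1,k+1)$ and $\varphi_*=\varphi_{-1}+\varphi_0+\varphi_1$. By~\eqref{interior},
\[
 \|(S_\Lambda+i)(\varphi_*w)\|\le C,\qquad
 \|\ell_0(\varphi_kw)\|\le C\bigl(\|w\|_{I_k}+\|S_\Lambda w\|_{I_k}\bigr),\quad|k|\ge2 .
\]
In particular, the expansion $w=\varphi_*w+\sum_{|k|\ge2}\varphi_kw$ converges in the graph norm.

The term $\Phi(\varphi_*w)$ tends to zero uniformly by~\eqref{near}. For $|k|\ge2$, take $\tilde y$ from Lemma~\ref{local}(ii) on $I_k$. Integration by parts gives $\Phi(\varphi_kw)=(\tilde y-y,\ell_0(\varphi_kw))$, whence
\[
 |\Phi(\varphi_kw)|\le C\eta(\eps)\bigl(\|y\|_{I_k}+\|S_\eps y\|_{I_k}\bigr)\bigl(\|w\|_{I_k}+\|S_\Lambda w\|_{I_k}\bigr).
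\]
By the Cauchy--Schwarz inequality, the sum over $k$ is at most $C\eta(\eps)$.
\end{proof}

\section{Necessary Conditions}\label{s:nec}

We now assume nothing about the form of the limit. The first step is to recover Cauchy functions from resolvents.

\begin{lem}\label{cauchy}
Let $H_j$ be self-adjoint Schr\"odinger operators on the line with real locally integrable potentials and separated boundary conditions. Suppose that they converge in the strong resolvent sense to a self-adjoint operator $H$. Let $I=(a,b)$ be a bounded interval such that
\begin{equation}\label{block}
 \one_{(b,\infty)}(H-z)^{-1}\one_{(-\infty,a)}\ne0
\end{equation}
for some non-real $z$. Then the Cauchy functions of $H_j$ converge in $L_2(I\times I)$ to a kernel
\[
 K(x,t)=n_1(t)n_2(x)-n_2(t)n_1(x),
\]
where $n_1,n_2$ are real and linearly independent on every subinterval of $I$. Moreover, on $I$ we have
\begin{equation}\label{limvoc}
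 w(x)+\int_a^xK(x,t)(Hw)(t)\,dt\in\spn\{n_1,n_2\},\qquad w\in\dom H .
\end{equation}
\end{lem}

\begin{proof}
The kernel of $(H_j-z)^{-1}$ is $\psi_j^-(\min\{x,t\})\,\psi_j^+(\max\{x,t\})$, where $\psi_j^\pm$ are Weyl solutions with $W\{\psi_j^+,\psi_j^-\}=1$. By~\eqref{block}, there are $f_-\in L_2(-\infty,a)$ and $f_+\in L_2(b,\infty)$ for which
\[
 \int f_+\,(H_j-z)^{-1}f_-\,dx=\int f_+\psi_j^+\,dx\cdot\int f_-\psi_j^-\,dx
\]
has a non-zero limit. For large $j$, multiply $\psi_j^\pm$ by reciprocal constants so that the first factor equals $1$. On $I$ we have $(H_j-z)^{-1}f_\mp=\psi_j^\pm\int f_\mp\psi_j^\mp\,dx$. Hence both $\psi_j^+$ and $\psi_j^-$ converge in $L_2(I)$.

Consequently, the operators
\[
 J_jf(x)=-\int_a^x\bigl(\psi_j^+(t)\psi_j^-(x)-\psi_j^-(t)\psi_j^+(x)\bigr)f(t)\,dt
\]
converge in the Hilbert--Schmidt norm on $L_2(I)$. Their limit has a square integrable Volterra kernel, so its spectrum is $\{0\}$. Therefore the functions $n_j^\pm=(1+zJ_j)^{-1}\psi_j^\pm$ converge in $L_2(I)$, say to $n^\pm$. They solve the zero-energy equation for $H_j$ and have the same Cauchy data at $a$ as $\psi_j^\pm$. By~\eqref{wedge}, the Cauchy functions converge to $K(x,t)=n^+(t)n^-(x)-n^-(t)n^+(x)$.

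For $w\in\dom H$, the functions $y_j=(H_j-z)^{-1}(H-z)w$ satisfy $y_j\to w$ and $H_jy_j\to Hw$. Suppose that $n^\pm$ are dependent on a subinterval $I'$. Then $K=0$ on $I'\times I'$, and by~\eqref{voc} every $w\in\dom H$ is a limit in $L_2(I')$ of zero-energy solutions for $H_j$. Three linearly independent functions cannot all be such limits, and this contradicts the density of $\dom H$. So $n^\pm$ are independent on every subinterval, and \eqref{limvoc} follows from~\eqref{voc} in the limit. Since $K$ is real, $n^\pm$ can be replaced by a real pair $n_1,n_2$.
\end{proof}

\begin{lem}\label{necA}
Suppose that $S_\eps$ converges in the norm resolvent sense to a self-adjoint operator $S_0$. Then $\one_I(S_0-z)^{-1}$ is compact for bounded $I$ and non-real $z$, the operator $S_0$ has no eigenvalues, and {\rm(A)} holds.
\end{lem}

\begin{proof}
Compactness is inherited from $\one_I(S_\eps-z)^{-1}$. The relation $S_{\lambda\eps}=\lambda^{-2}U_\lambda S_\eps U_\lambda^{-1}$ gives
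\begin{equation}\label{hom}
 U_\lambda S_0U_\lambda^{-1}=\lambda^2S_0,\qquad\lambda>0 .
\end{equation}
A non-zero eigenvalue would thus produce uncountably many eigenvalues, which is impossible. If $S_0w=0$ and $\|w\|=1$, then the functions $U_\lambda w\in\ker S_0$ tend weakly to zero as $\lambda\to0$, while $\|U_\lambda w\|_{(-1,1)}\to1$. This contradicts compactness.

Next we check~\eqref{block} for $H=S_0$ and any $0<a<b$. Suppose that this block vanishes for all non-real $z$. By~\eqref{hom}, so do the blocks with $(\lambda a,\lambda b)$ in place of $(a,b)$, and so do their adjoints. Take a non-zero $f$ supported in $[a,b]$, and use $\lambda=b/a$ and $\lambda=a/b$. We find that all the functions $(S_0-z)^{-1}f$ are supported in $[a^2/b,b^2/a]$. Their closed span is then a non-zero reducing subspace on which $S_0$ has compact resolvent. This is impossible, as $S_0$ has no eigenvalues.

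By Lemma~\ref{cauchy}, $K_\eps$ converges in $L_2$ on compact subsets of $\R_+\times\R_+$ to a kernel $K$. Since the functions $n_1,n_2$ are independent on every subinterval, the pairs obtained on nested intervals can be chosen to extend one another. So $K(x,t)=n_1(t)n_2(x)-n_2(t)n_1(x)$ with a single real pair $\mathbf n=(n_1,n_2)^\top$ in $L_{2,\loc}(0,\infty)$.

The scaling law for $K_\eps$ gives $K(\lambda x,\lambda t)=\lambda K(x,t)$. Hence $\mathbf n(\lambda x)=M(\lambda)\mathbf n(x)$, where $M(\lambda)$ is a continuous one-parameter group of real matrices with $\det M(\lambda)=\lambda$. Thus $M(\lambda)=\lambda^G$ with $\operatorname{tr}G=1$, and $x\mathbf n'=G\mathbf n$. By the Cayley--Hamilton theorem,
\[
 x^2\mathbf n''=(G^2-G)\mathbf n=-(\det G)\,\mathbf n .
\]
So $K=K_0$ with $c_+=-\det G$ and $p_+=1/W\{n_1,n_2\}$. The negative half-axis is treated in the same way. Now \eqref{limvoc} shows that $S_0\subset T^*$, whence $T\subset S_0$.

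It remains to prove the uniformity in (A). If it fails, there are $\eps_j\to0$ and intervals $I_j=(a_j,a_j+1)$ with $|a_j|\to\infty$ for which $\|K_{\eps_j}-K_0\|_{I_j\times I_j}$ stays away from zero. Assume for definiteness that $a_j\to+\infty$, and translate the operators so that $I_j$ becomes $(0,1)$. Since $T\subset S_0$, the translates of $S_0$ converge to $H=-p_+d^2/dx^2$ on the core $C_0^\infty(\R)$, and hence in the strong resolvent sense. So do the translates $H_j$ of $S_{\eps_j}$, because $S_{\eps_j}\to S_0$ in the norm resolvent sense.

The operator $H$ satisfies~\eqref{block}, so Lemma~\ref{cauchy} applies on $(0,1)$. Taking in~\eqref{limvoc} functions $w$ equal to $1$, $x$ and $x^2$ on this interval, we identify the limit kernel as $(x-t)/p_+$. But $K_0(x+a_j,t+a_j)$ has the same limit, which is a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $V\in L_{1,\loc}(\R)$ be real-valued. The family $S_\eps$ converges in the norm resolvent sense to a self-adjoint operator as $\eps\to0$ if and only if conditions {\rm(A)} and {\rm(B)} hold. In that case the limit is $S_\Lambda$, where $\Lambda$ is the limit of the planes $\N_\eps$.
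\end{thm}

\begin{proof}
In view of Theorem~\ref{suff} and Lemma~\ref{necA}, we only have to derive (B) from the convergence $S_\eps\to S_0$. Let $\eps_j\to0$, and let $u_j\in\N_{\eps_j}$ satisfy $\|u_j\|_{(-1,1)}=1$. By Lemma~\ref{local}(i), this sequence is precompact in $L_2$ over $1/2<|x|<1$.

Cut $u_j$ off on the intervals $\pm(1/2,1)$ by Lemma~\ref{local}(iii). We get $y_j\in\dom S_{\eps_j}$ that equal $u_j$ on $(-1/2,1/2)$ and for which $f_j=(S_{\eps_j}-i)y_j$ is bounded. Then $y_j=(S_0-i)^{-1}f_j+o(1)$ is precompact in $L_2(-1/2,1/2)$. Thus $u_j$ is precompact in $L_2(-1,1)$.

Applying this to orthonormal bases, we see that every sequence $\eps_j\to0$ has a subsequence along which the projectors in (B) converge. By Lemma~\ref{strong}, the limit plane satisfies $S_\Lambda=S_0$. By~\eqref{recover}, it does not depend on the subsequence.
\end{proof}

\section{Potentials with inverse-square tails}\label{s:tail}

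Throughout this section we assume~\eqref{tail}. Equation~\eqref{zero} is called \emph{non-oscillatory} if its non-trivial real solutions have finitely many zeros on $\R$. It then has a \emph{principal} solution $u_+$ at $+\infty$, unique up to a factor, for which $\int^{+\infty}u_+^{-2}\,dx=\infty$. For all real solutions independent of $u_+$ this integral converges~\cite[Ch.~XI.6]{Har}. The solution $u_-$ is defined in the same way at $-\infty$. We call $V$ \emph{resonant} if $u_+$ and $u_-$ are proportional. In the Faddeev--Marchenko class this is the definition used in~\cite{GH1,GH2}.

We say that a solution $u$ has \emph{index} $\rho$ at $\pm\infty$ if $xu'(x)/u(x)\to\rho$ as $x\to\pm\infty$. Part (ii) of the next lemma is essentially known~\cite{Mar,KM}; we include the short proof.

\begin{lem}\label{riccati}
\begin{itemize}
\item[\rm(i)] Condition {\rm(A)} holds with $p_\pm=1$ and the numbers $c_\pm$ of~\eqref{tail}. If $u_\eps\in\N_\eps$ converge in $L_2$ on a compact interval not containing the origin, then they converge uniformly there.
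\item[\rm(ii)] Equation~\eqref{zero} is non-oscillatory if both $c_\pm>-1/4$, and oscillatory if one of $c_\pm$ is less than $-1/4$. In the non-oscillatory case, $u_\pm$ has index $\frac12-\nu_\pm$ at $\pm\infty$, and every real solution independent of $u_\pm$ has index $\frac12+\nu_\pm$ there.
\item[\rm(iii)] If \eqref{zero} is oscillatory, then $S_\eps$ has no norm resolvent limit.
\end{itemize}
\end{lem}

\begin{proof}
We work on $\R_+$ and drop the subscript $+$. Put $\omega(x)=\int_x^\infty V\,dt-c/x$. Then $V=cx^{-2}-\omega'$ and $x\omega(x)\to0$.

(i) The functions $\omega_\eps(x)=\eps^{-1}\omega(x/\eps)$ tend to zero uniformly on each half-line $[r,\infty)$. With $m=u'+\omega_\eps u$, the equation $\ell_\eps u=0$ becomes
\[
 u'=m-\omega_\eps u,\qquad m'=(cx^{-2}-\omega_\eps^2)u+\omega_\eps m .
\]
By Gronwall's inequality, the transfer matrices of this system converge to those of the Euler equation. The convergence is uniform over intervals of bounded length in $[r,\infty)$, and both claims follow.

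(ii) Between zeros of a real solution $u$, the function $\sigma=x(u'/u+\omega)$ satisfies
\[
 x\sigma'=c+\tfrac14-\bigl(\sigma-\tfrac12\bigr)^2+2x\omega\sigma-(x\omega)^2 .
\]
If $c<-1/4$, the right-hand side is at most $-\kappa(1+\sigma^2)$ for large $x$ and some $\kappa>0$. Then $\sigma$ always blows up, and $u$ oscillates.

Let $c\ge-1/4$ and $\eta>0$. For large $x$ and some $\kappa>0$, the right-hand side is at most $-\kappa(1+\sigma^2)$ when $|\sigma-\frac12|\ge\nu+\eta$, and at least $\kappa$ when $|\sigma-\frac12|\le\nu-\eta$. If $\nu>0$, a solution $\sigma$ starting from $\frac12$ at a large $x$ therefore stays bounded, so there is no oscillation.

Whenever $u$ has no large zeros, $\sigma$ does not blow up. It then cannot fall below $\frac12-\nu-\eta$, eventually stays below $\frac12+\nu+\eta$, and crosses the strip $|\sigma-\frac12|\le\nu-\eta$ at most once, in finite time. Hence $\sigma$ tends to one of the numbers $\frac12\pm\nu$. For $\nu>0$, the convergence or divergence of $\int^\infty u^{-2}\,dx$ determines which one.

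(iii) For $y\in C_0^\infty(L,\infty)$ with $L$ large,
\[
 \int\bigl(|y'|^2+V|y|^2\bigr)dx=\int\bigl(|y'+\omega y|^2+(cx^{-2}-\omega^2)|y|^2\bigr)dx\ge-CL^{-2}\|y\|^2,
\]
and likewise on the left. So $S_1$ is bounded below and its negative spectrum is discrete. In the oscillatory case it has infinitely many negative eigenvalues, which accumulate at zero. Hence $-1$ is an eigenvalue of $S_{\eps_j}$ for some $\eps_j\to0$.

Take a continuous $F$ with compact support in $(-\infty,0)$ and $F(-1)=1$. If $S_\eps\to S_0$, then $F(S_0)$ is the norm limit of the compact operators $F(S_{\eps_j})$, whose norms are at least $1$. So $S_0$ has an eigenvalue, contrary to Lemma~\ref{necA}.
\end{proof}

From now on let \eqref{zero} be non-oscillatory, and write $L=1/\eps$. Only condition (B) remains to be examined. The planes that will appear are
\begin{align*}
 \Lambda_F&=\spn\bigl\{x_+^{1/2+\nu_+},\ x_-^{1/2+\nu_-}\bigr\},\\
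 \Lambda_\theta&=\spn\bigl\{x_-^{1/2-\nu_-}+\theta x_+^{1/2-\nu_+},\ x_+^{1/2+\nu_+}-\theta x_-^{1/2+\nu_-}\bigr\},\qquad\theta\in\R,\\
 \Lambda_\infty&=\spn\bigl\{x_+^{1/2-\nu_+},\ x_-^{1/2+\nu_-}\bigr\}.
\end{align*}
The operator $S_{\Lambda_F}$ is the direct sum of the Friedrichs realizations of $-d^2/dx^2+c_\pm x^{-2}$ on the half-axes~\cite{BDG}.

Let $u$ have index $\rho$ at $+\infty$. Integrating $u'/u$, we get $|u(L)|=L^{\rho+o(1)}$ and $u(Lx)/u(L)\to x^\rho$ for $x>0$. We also get, for every $\eta>0$ and a suitable $x_0$,
\begin{equation}\label{potter}
 x^{\rho+\eta}\le u(Lx)/u(L)\le x^{\rho-\eta},\qquad x_0/L\le x\le1 .
\end{equation}
It follows that $\|u\|^2_{(0,L)}=L^{\max\{2\rho+1,0\}+o(1)}$. If $\rho>-1/2$, then $u(L\,\cdot)/u(L)\to x^\rho$ in $L_2(0,1)$ by dominated convergence. If $\rho\le-1/2$, then Fatou's lemma gives
\begin{equation}\label{conc}
 \|u\|_{(L/2,L)}=o\bigl(\|u\|_{(0,L)}\bigr).
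\end{equation}
Now let $u$ have indices $\rho_\pm$ at $\pm\infty$. Comparing the norms over the two half-axes, we obtain
\begin{equation}\label{dominate}
 u(L\,\cdot)/u(L)\to x_+^{\rho_+}\ \text{ in }L_2(-1,1)\qquad\text{if }\rho_+>\max\{\rho_-,-\tfrac12\},
\end{equation}
and the same with the sides interchanged.

\subsection*{Non-resonant case}

Let $V$ be non-resonant and $\nu_++\nu_->0$. The solution $u_-$ has the indices $\rho_+=\frac12+\nu_+$ and $\rho_-=\frac12-\nu_-$. By~\eqref{dominate}, its normalized dilations tend to $x_+^{1/2+\nu_+}$. Those of $u_+$ tend to $x_-^{1/2+\nu_-}$. So (B) holds with $\Lambda=\Lambda_F$.

\subsection*{Resonant case}

Let $u=u_+=u_-$, let $v$ be a real solution with $W\{u,v\}=1$, and assume again that $\nu_++\nu_->0$. At $\pm\infty$, the indices of $u$ and $v$ are $\frac12-\nu_\pm$ and $\frac12+\nu_\pm$ respectively.

If both $\nu_\pm\ge1$, then \eqref{conc} holds for $u$ on both sides. This contradicts~\eqref{F1}, which is a consequence of (A) and (B). So (B) fails.

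If $\nu_+<\min\{\nu_-,1\}$, then \eqref{dominate} applied to $u$ and $v$ gives (B) with $\Lambda=\Lambda_\infty$. Here $|u(L)/u(-L)|\to\infty$, and $\Lambda_\infty=\Lambda_F$ when $\nu_+=0$. Symmetrically, if $\nu_-<\min\{\nu_+,1\}$, then $\Lambda=\Lambda_0$ and $u(L)/u(-L)\to0$, and $\Lambda_0=\Lambda_F$ when $\nu_-=0$.

Finally, let $\nu_+=\nu_-=\nu\in(0,1)$. Since $x/(uv)=xv'/v-xu'/u\to2\nu$ as $x\to\pm\infty$, we have
\[
 \frac{v(-L)}{v(L)}=-\frac{u(L)}{u(-L)}\,(1+o(1)).
\]
Suppose that $u(L)/u(-L)\to\theta\in\R$ along a sequence. Then $u(L\,\cdot)/u(-L)$ and $v(L\,\cdot)/v(L)$ converge in $L_2(-1,1)$ to the displayed basis of $\Lambda_\theta$. If $\theta=\infty$, we divide by $u(L)$ and $v(-L)$ instead and obtain $\Lambda_\infty$. Different values of $\theta$ give different planes. So (B) holds exactly when $u(L)/u(-L)$ has a limit in the one-point compactification $\R\cup\{\infty\}$.

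\subsection*{Critical case}

Let $\nu_+=\nu_-=0$. We show that (B) holds with $\Lambda=\Lambda_F$, whether or not $V$ is resonant.

Fix a non-trivial real solution $v$, and put $\phi_L=v(L\,\cdot)/v(L)$. For $x_0/L\le x\le1$ we have
\[
 K_\eps(x,1)=\phi_L(x)\int_1^x\phi_L^{-2}(t)\,dt,
\]
which is bounded by $3$ in modulus, by~\eqref{potter} with $\eta=1/6$. For $0<x<x_0/L$, formula~\eqref{wedge} gives $K_\eps(x,1)=O(L^{-1/2+o(1)})$. Thus the basis $\phi_L$, $K_\eps(\cdot,1)$ of $\N_\eps$ converges in $L_2(0,1)$ to $x^{1/2}$, $x^{1/2}\log x$. The same argument works on $(-1,0)$. Hence every sequence $u_j\in\N_{\eps_j}$ with $\eps_j\to0$ that is bounded in $L_2(-1,1)$ is precompact there. It suffices to identify an arbitrary subsequential limit plane $\Lambda$, which is admissible by Lemma~\ref{strong}.

There is $L_1$ such that no non-trivial real solution of~\eqref{zero} has zeros in both $(-\infty,-L_1)$ and $(L_1,\infty)$. Otherwise zero would be a Dirichlet eigenvalue for a strictly increasing sequence of intervals. By strict domain monotonicity, its number in the ordered spectrum would increase at each step. The eigenfunctions would then have unboundedly many zeros, and Sturm's separation theorem would contradict non-oscillation.

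By Lemmas~\ref{strong} and~\ref{riccati}(i), the convergence to elements of $\Lambda$ is locally uniform outside the origin. So no real element of $\Lambda$ changes sign on both half-axes. Similarly, the normalized real solutions $u_\eps$ with $u_\eps(-1)=0$ have a limit point $w_1\in\Lambda\setminus\{0\}$ that vanishes at $-1$ and does not change sign on $\R_+$. Interchanging the sides gives $w_2\in\Lambda\setminus\{0\}$. These functions must have the form
\[
 w_1=\alpha_1x_+^{1/2}+\beta_1x_-^{1/2}\log|x|,\qquad w_2=\alpha_2x_-^{1/2}+\beta_2x_+^{1/2}\log|x| .
\]
Since $w_1+w_2$ cannot change sign on both half-axes, $\beta_1\beta_2=0$. The relation $\Omega(w_1,w_2)=0$ reads $\alpha_1\beta_2=\alpha_2\beta_1$. As $w_1$ and $w_2$ are non-zero, these two equations give $\beta_1=\beta_2=0$. Thus $\Lambda=\Lambda_F$.

Combining the three cases with Lemma~\ref{riccati} and Theorem~\ref{main}, we arrive at the following result.

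\begin{thm}\label{explicit}
Let $V$ satisfy~\eqref{tail}. If equation~\eqref{zero} is oscillatory, then $S_\eps$ has no norm resolvent limit. Otherwise put $\nu_\pm=\sqrt{c_\pm+1/4}\ge0$ and $\nu=\min\{\nu_+,\nu_-\}$.
\begin{itemize}
\item[\rm(i)] If $V$ is non-resonant or $\nu=0$, then $S_\eps\to S_{\Lambda_F}$ in the norm resolvent sense.
\item[\rm(ii)] If $V$ is resonant and $0<\nu<1$, then $S_\eps$ converges in the norm resolvent sense if and only if
\[
 \theta=\lim_{x\to+\infty}\frac{u_+(x)}{u_+(-x)}
\]
exists in $\R\cup\{\infty\}$. The limit operator is then $S_{\Lambda_\theta}$. If $\nu_+<\nu_-$, then always $\theta=\infty$, and if $\nu_+>\nu_-$, then always $\theta=0$.
\item[\rm(iii)] If $V$ is resonant and $\nu\ge1$, then $S_\eps$ has no norm resolvent limit.
\end{itemize}
\end{thm}

For $c_\pm=0$ we have $\nu_\pm=1/2$, $S_{\Lambda_F}=S_-\oplus S_+$ and $S_{\Lambda_\theta}=S(\theta)$. Here $S(\infty)$ is given by the conditions $y(0-)=0$ and $y'(0+)=0$. If $V$ is in the Faddeev--Marchenko class, then $c_\pm=0$, and the principal solutions are the zero-energy Jost solutions, which have finite non-zero limits. So Theorem~\ref{explicit} contains the convergence theorems of~\cite{GH1,GH2}.

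\section{When is the tail condition necessary?}\label{s:taub}

Condition~\eqref{tail} is stronger than (A) in general; see the last example in Section~\ref{s:ex}. A one-sided bound on the potential removes the difference.

\begin{thm}\label{tauber}
Suppose that $V\ge-C(1+x^2)^{-1}-Q$, where $Q\ge0$ belongs to the Faddeev--Marchenko class. If $S_\eps$ converges in the norm resolvent sense, then the finite limits~\eqref{tail} exist. Consequently, Theorem~\ref{explicit} describes all cases of convergence for such $V$.
\end{thm}

\begin{proof}
Condition (A) holds by Theorem~\ref{main}. Choose $\lambda>1$ and a solution $w$ of $\ell_0w=0$ that is positive on the closure of $I=(\lambda^{-1},\lambda^2)$. By Lemma~\ref{local}(i), there are real $u_\eps\in\N_\eps$ converging to $w$ in $L_2(I)$. By assumption, the negative part $q_\eps$ of $V_\eps$ satisfies
\begin{equation}\label{neg}
 \int_s^tq_\eps\,dx\le C(t-s)+o(1)
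\end{equation}
uniformly for $s<t$ in $I$. For real $\varphi\in C_0^\infty(I)$, integration by parts gives
\[
 \|(\varphi u_\eps)'\|^2=\|\varphi'u_\eps\|^2-\int V_\eps\varphi^2u_\eps^2\,dx
 \le\|\varphi'u_\eps\|^2+C\|\varphi u_\eps\|\,\|(\varphi u_\eps)'\| .
\]
So $u_\eps$ is bounded in $W^1_{2,\loc}(I)$, and $u_\eps\to w$ locally uniformly in $I$. In particular, $u_\eps>0$ near $[1,\lambda]$ for small $\eps$.

There \eqref{neg} yields $u_\eps'(t)-u_\eps'(s)\ge-C(t-s)-o(1)$ for $s<t$. Averaging, we get for $s\in[1,\lambda]$ and small $h>0$
\[
 \frac{u_\eps(s)-u_\eps(s-h)}h-Ch-o(1)\le u_\eps'(s)\le\frac{u_\eps(s+h)-u_\eps(s)}h+Ch+o(1).
\]
Letting $\eps\to0$ and then $h\to0$, we find that $u_\eps'\to w'$ uniformly on $[1,\lambda]$. With $L=1/\eps$, it follows that
\[
 L\int_L^{Lx}V\,dt=\frac{u_\eps'}{u_\eps}\bigg|_1^x+\int_1^x\Bigl(\frac{u_\eps'}{u_\eps}\Bigr)^2dt
 \ \longrightarrow\ \int_1^x\frac{w''}{w}\,dt=c_+\Bigl(1-\frac1x\Bigr)
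\]
uniformly in $x\in[1,\lambda]$. Summation over the intervals $[\lambda^jL,\lambda^{j+1}L]$, $j\ge0$, shows that $\int_L^\infty V\,dt$ converges and that $L\int_L^\infty V\,dt\to c_+$. The left half-axis is treated in the same way.
\end{proof}

\begin{cor}
Let $V\ge0$ be locally integrable and not zero almost everywhere. Then $S_\eps$ converges in the norm resolvent sense if and only if the finite limits~\eqref{tail} exist. The limit is then $S_{\Lambda_F}$.
\end{cor}

\begin{proof}
Equation~\eqref{zero} is non-oscillatory. Its principal solutions can be chosen positive, with $u_+$ non-increasing and $u_-$ non-decreasing~\cite[Ch.~XI.6]{Har}. They could be proportional only by being constant, which would force $V=0$. So $V$ is non-resonant, and Theorems~\ref{explicit} and~\ref{tauber} apply.
\end{proof}

In particular, the strong resolvent convergence noted in~\cite{GH2} for $V=(1+x^2)^{-1}$ holds in the norm resolvent sense.

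\section{Examples}\label{s:ex}

Theorem~\ref{explicit} does not require $V$ to decay. For instance, $V(x)=\sin(x^3)$ satisfies~\eqref{tail} with $c_\pm=0$. In the examples below we prescribe a smooth positive function $u$ and put $V=u''/u$, so that \eqref{zero} is non-oscillatory.

\emph{Just outside the Faddeev--Marchenko class.} Let $u=1$ for $x\le0$, and let $u(x)=\exp g(\log x)$ for large $x$, where $g(t)=\log t$ or $g(t)=\sin\log t$. For large $x$,
\[
 V(x)=x^{-2}\bigl(g''+g'^2-g'\bigr)(\log x)=O\bigl(x^{-2}/\log x\bigr).
\]
Thus $c_\pm=0$, and $V$ is resonant because $u$ is principal at both ends. For the first choice of $g$ we have $\theta=\infty$. The limit is then the direct sum of the Dirichlet operator on $\R_-$ and the Neumann operator on $\R_+$. For the second choice, $u(x)/u(-x)$ has no limit, and neither has $S_\eps$. Both potentials satisfy
\[
 \int_\R\frac{(1+|x|)\,|V(x)|}{\log^\gamma(2+|x|)}\,dx<\infty\qquad\text{for every }\gamma>0 .
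\]
So the theorem of~\cite{GH2} becomes false if its weight is weakened by any power of the logarithm.

\emph{Coupled Bessel operators.} Let $u=(1+x^2)^{(1-2\nu)/4}$ with $\nu>0$. Then $c_\pm=\nu^2-1/4$, the potential is resonant, and $\theta=1$. For $\nu<1$ the limit is the operator $S_{\Lambda_1}$, which couples the half-axes through the singular potential $(\nu^2-1/4)x^{-2}$. For $\nu\ge1$ there is no limit. At $\nu=1$ this happens although zero is not an eigenvalue of $S_1$.

\emph{A change of the leading coefficient.} Fix $b>0$, and take smooth functions $\beta_k\ge0$, $k\in\mathbb Z$, with integral $1$ and support in $(k,k+2^{-|k|})$. Put
\[
 u=\Bigl(1+b\sum_k\beta_k\Bigr)^{-1/2}.
\]
The narrow dips of $u$ act like $\delta'$-interactions, whose approximation by potentials is known from~\cite{ENZ}. We have $0<u\le1$, $\|u(\cdot/\eps)-1\|^2\le3\eps$, and $\int_t^xu^{-2}\,ds=(1+b)(x-t)+O(1)$. Therefore
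\[
 K_\eps(x,t)=u(x/\eps)\,u(t/\eps)\bigl((1+b)(x-t)+O(\eps)\bigr)
\]
uniformly in $x$ and $t$. So (A) holds with $p_\pm=(1+b)^{-1}$ and $c_\pm=0$. The basis $u(\cdot/\eps)$, $K_\eps(\cdot,0)$ of $\N_\eps$ tends in $L_2(-1,1)$ to $1$, $(1+b)x$, which gives (B). By Theorem~\ref{main}, the Schr\"odinger operators $S_\eps$ with this smooth potential converge in the norm resolvent sense to
\[
 -\frac1{1+b}\,\frac{d^2}{dx^2}\qquad\text{on }W_2^2(\R).
\]

\end{document}
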